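# Constant-depth Max-Cut circuits for frustrated planar spin systems, with guarantees uniform in the transverse field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preparing low-energy states of frustrated Ising magnets is hardest at weak transverse field, where quantum effects supply only a small part of the energy. The Max-Cut-partitioned ansatz was designed for this regime, but it has been analyzed only on one triangle and simulated on at most 20 sites. We prove that it scales. On a convex $n$-site patch of the triangular lattice with field $a$ and coupling $b$, a circuit with $2^{O(1/\varepsilon^2)}$ layers comes within $a(\varepsilon n+2)$ of the ground energy. Its angles can be computed deterministically in time $2^{\mathrm{poly}(1/\varepsilon)}\mathrm{poly}(n)$. Both bounds are uniform in $b/a$, whereas earlier approximation schemes need time exponential in $(b/a)^2$ for this accuracy. On large hexagons, constant depth recovers any fixed fraction below one of the correlation energy, however weak the field. In contrast, fidelity above one half requires a depth proportional to the diameter as the field vanishes.

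## I. Introduction

Geometrical frustration leaves the triangular Ising antiferromagnet with a highly degenerate set of classical ground states, the maximum cuts of the lattice. A weak transverse field makes these configurations resonate, and the low-energy physics becomes that of a quantum dimer model [1]. A useful variational circuit must therefore resolve energies on the scale of the field $a$, which can be arbitrarily small compared with the coupling $b$.

Ghasempouri, Dueck and De Baerdemacker [2] proposed the Max-Cut-partitioned ansatz (MPA), which places two-qubit rotations on the edges of a maximum cut. They proved that one layer is exact on a triangle and found numerically that three layers perform well on up to 20 sites. They left open whether a constant or polynomial number of layers suffices as the lattice grows.

Rigorous results have come from approximation algorithms. Bansal, Bravyi and Terhal [3] gave an approximation scheme for bounded-degree planar Hamiltonians, with extensions in Refs. [4,5]. Lipardi, Mestel and Stamoulis [6] obtained a product-state ratio of $0.8156$ for transverse-field Ising models on arbitrary graphs. These guarantees refer to the total interaction strength. In our setting the planar schemes have error $\varepsilon(a+b)n$, which a classical maximum cut already achieves when $a\le\varepsilon b$. Reducing their error to $\varepsilon an$ requires clusters of order $(b/\varepsilon a)^2$ sites, and time exponential in that number.

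In this study, we remove the dependence on $b/a$ from both the depth and the training time, using the MPA itself. The depth bound holds on a broad class of planar graphs. The training algorithm, which applies to convex triangular patches, rounds the solution of a linear program. Its analysis rests on two facts proved below. The resonance energy of a block is approximately concave in its boundary heights, and fully frustrated triangles cannot appreciably improve the optimum of the program.

Several ingredients are borrowed. Height functions go back to Refs. [7,8], and gluing with extremal heights is used in the dimer variational principle of Cohn, Kenyon and Propp [9]. Our mixing of two surfaces along level lines resembles Sheffield's cluster swapping [10]. Decoupling by measurement appears in Ref. [4], and relaxations by local marginals are studied, for example, in Ref. [11]. Other sources are credited where they are used.

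Section II introduces the model and proves the depth bound. Section III develops the training method. Section IV derives the results on energy, correlation energy and fidelity.

## II. Geometrical frustration

### A. Transverse-field Ising model

On a connected graph $G$ with $n$ sites, let
$$H=V-a\sum_vX_v,\qquad V=b\sum_{\langle u,v\rangle}Z_uZ_v,\qquad a,b>0,\tag{1}$$
with ground energy $E_0$. Reference [2] uses the opposite sign of the field. Conjugation by $\prod_vZ_v$ changes that sign and preserves the family of MPA circuits.

We represent the triangular lattice by $\mathbb Z^2$, with edges directed from $v$ to $v+e_k$, where $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(-1,-1)$. A *convex patch* is the subgraph induced by restricting each of the coordinates $v_1,\,-v_2,\,v_2-v_1$ to an interval. We assume that $n\ge15$ and that some site is *interior*, meaning of degree six. The hexagons and ribbons of Ref. [2] have this shape. We write $\partial$ for the set of boundary edges and $P=|\partial|$.

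### B. Max-Cut partitions and height functions

For a spin configuration, set $x_e=1$ if the ends of $e$ agree and $x_e=0$ otherwise. For a triangle $f$, the quantity $d_f(x)=\sum_{e\in f}x_e-1$ equals 2 if $f$ is monochromatic and 0 otherwise. Summing over triangles gives
$$V=V_*+b\,U(x),\qquad U(x)=\sum_fd_f(x)+\sum_{e\in\partial}x_e,\tag{2}$$
where $V_*$ depends only on the patch and on $b$.

A *height function* is an integer-valued $\phi$ such that, on every edge $e=(v,v+e_k)$,
$$x_e(\phi):=\phi(v+e_k)-\phi(v)+\delta_{k3}\ \ge0 .\tag{3}$$
These numbers sum to one on each triangle. The spins $(-1)^{\phi(v)+v_1+v_2}$ give every configuration without monochromatic triangles. A spin flip between two such configurations changes $\phi$ by $\pm1$ at one site. Minima and maxima of height functions are height functions.

Let $\mathcal P=\{x\ge0:\ d_f(x)=0\text{ for all }f\}$. Each $x\in\mathcal P$ comes from a real function $\phi_x$ through Eq. (3). For $\theta\in[0,1)$, the *rounding* $\lfloor\phi_x+\theta\rfloor$ is a height function, and its edge variables average to $x$ over uniform $\theta$. The flat point $x^\circ\equiv1/3$ corresponds to $(v_1+v_2)/3$.

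Color the two sides of a cut red and cyan. We call the cut *$r$-local* if two conditions hold:

- The ends of every edge are joined by a path of at most $r$ cut edges.
- Every site is within $r$ cut edges of a site with at least three cut edges.

**Lemma 1.** Every maximum cut of a convex patch is 12-local.

*Proof.* At most half of the edges at a site are uncut. This means at most three at an interior site, and at most two at a boundary site, whose degree is at most four.

An uncut edge of a nonmonochromatic triangle is bypassed by the other two edges. A chain of three monochromatic triangles would put four uncut edges at one site, so these triangles occur singly or in pairs. Any remaining uncut edge is thus a boundary edge of a single monochromatic triangle, or the common edge of a pair.

In the first case the triangle has no second boundary edge, since that would leave a site with all its edges uncut. In the second case both ends have three uncut edges and are interior. In both cases the other two edges of the triangle border nonmonochromatic triangles, which gives a bypass of length four.

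The three coordinates of a site sum to zero. Move each by at most one so that it avoids the ends of its interval, and restore the sum by at most three further unit changes. This reaches an interior site within three edges, and an interior site has at least three cut edges. ∎

### C. Max-Cut-partitioned ansatz

The two-qubit cluster (2-qc) gate of Ref. [2] is $\exp(-i\theta Z_uY_v/2)$. A layer applies it on every cut edge, first with $u$ red and then with $u$ cyan. The circuit $\mathrm{MPA}_m$ applies one $R_y$ rotation to each qubit of $|0\rangle^{\otimes n}$, followed by $m$ layers. All angles are independent.

The first half of the next proof is a quantitative form of the Lie-algebra reduction of Kökcü *et al.* [12].

**Lemma 2.** Let $T$ be a set of $k$ sites that is connected by its own cut edges. Suppose $T$ contains three sites of each color, and a site with three cut edges inside $T$. Let $j\in T$, and let $W\subset T\setminus\{j\}$ contain an even number of sites of the color of $j$ and an odd number of the other color. Then every rotation about $Y_j\prod_{w\in W}Z_w$ is a product of $2^{O(k)}$ 2-qc gates within $T$.

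*Proof.* If Pauli strings $Q,Q'$ anticommute, conjugation by $e^{i\pi Q'/4}$ turns a rotation about $Q$ into one about $QQ'$, up to a phase in the axis. We write $Q\xrightarrow{Q'}QQ'$.

Put $(A,B)=(Z,Y)$ on red sites and $(A,B)=(Y,Z)$ on cyan sites. The two gates on an edge $uv$ rotate about $A_uA_v$ and $B_uB_v$. Suppose these rotations are available on the pairs 12, 23, 34 and 25. Then
$$\begin{aligned}
A_1A_2&\xrightarrow{B_2B_3}A_1X_2B_3\xrightarrow{A_3A_4}A_1X_2X_3A_4\xrightarrow{A_2A_5}A_1B_2X_3A_4A_5\\
&\xrightarrow{B_2B_3}A_1A_3A_4A_5\xrightarrow{B_2B_5}A_1B_2A_3A_4X_5\\
&\xrightarrow{A_2A_3}A_1X_2A_4X_5\xrightarrow{A_1A_2}B_2A_4X_5\xrightarrow{B_2B_5}A_4A_5 ,
\end{aligned}$$
and likewise with $A$ and $B$ exchanged. The pair 45 is therefore available at 17 times the cost.

Start from a site, say cyan, and three of its red neighbors. Add the sites of $T$ one at a time along cut edges. A new cyan site takes the role of 4, and a new red site takes the role of 5. By induction every red–cyan pair is available at cost at most $17^k$.

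Now let $j$ be red, and start from $Y_jZ_q$ with $q$ cyan. Suppose $u,w\neq j$ have the same color and the current string has $Z$ on a site $v$ of the other color. Conjugating with $Z_uY_v$ and then with $Z_wY_v$ multiplies the string by $Z_uZ_w$. Red pairs can always be toggled in this way, because the number of cyan factors is odd. Insert one red pair, adjust the cyan factors, and then adjust the red ones. This takes $O(k)$ conjugations. ∎

### D. Expressibility on planar graphs

**Theorem 1.** Let $G$ be a connected planar graph of maximum degree $\Delta$, with $n\ge2\Delta+3$ and an $r$-local cut. Allow arbitrary real Ising couplings in $V$. For every $\varepsilon\in(0,1)$ and every state $\psi$, some $\mathrm{MPA}_m$ state with $m=2^{O(1/\varepsilon^2)}$ has energy at most
$$\langle\psi|H|\psi\rangle+a(\varepsilon n+2).$$
If $\psi$ is given as a product over clusters of at most $k$ sites, the angles can be computed in time $2^{O(k+1/\varepsilon^2)}\mathrm{poly}(n)$. The constants depend only on $\Delta$ and $r$.

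*Proof.* The planar separator theorem [13] gives, in polynomial time, a nonempty set of at most $\varepsilon n/2+1$ sites whose removal leaves components of size $O(1/\varepsilon^2)$. Add one cut neighbor of each of these sites, and call the resulting set $S$.

Measuring $Z_v$ preserves the mean of every term of $H$ except $X_v$. Hence one outcome raises the energy by at most $a$, whatever the couplings. Measure the sites of $S$ in turn, keeping the better outcome each time. For a cluster product this takes time $2^{O(k)}\mathrm{poly}(n)$.

With the spins of $S$ pinned, $H$ splits into real Hamiltonians on the components of $G-S$. The product of their real ground states has the required energy, and it remains to prepare it.

The $R_y$ layer sets the pinned spins and leaves all others in $|0\rangle$. Any real state of a component $D$ is obtained from $|0\cdots0\rangle$ by at most $2^{|D|}$ rotations about strings $Y_j\prod_{w\in W}Z_w$ supported in $D$ [14]. The component has a pinned neighbor, which in turn has a pinned neighbor of the opposite color. Including either of these sites in $W$ changes only the sign of the angle. We can thus meet both parity conditions of Lemma 2.

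By $r$-locality, $D$ and these two sites lie in a set $T_D$ as in Lemma 2. It has $O(1/\varepsilon^2)$ sites, all within bounded distance of $D$. Three sites of each color are ensured by enlarging it, if necessary, to $2\Delta+3$ sites. The compiled rotations are exact, so they leave the borrowed sites unchanged.

Each $T_D$ meets $O(1/\varepsilon^2)$ others. The components therefore fall into $O(1/\varepsilon^2)$ groups, each of which can be prepared in parallel. Use one layer per gate and set all unused angles to zero. ∎

For $\psi$ equal to the ground state, Theorem 1 shows that good angles exist. Finding them efficiently requires a good cluster product, which we construct next.

## III. Training methodology

Throughout this section $1/\eta$ is a sufficiently large integer, and all implied constants are absolute.

### A. Resonance energy of a block

A *block* $\Lambda$ is a translate of $\{0,\dots,L\}^2$. Its *ring* is the boundary cycle of $4L$ edges, and $\Lambda^\circ$ is the set of sites off the ring. We normalize heights to vanish at the corner $(0,0)$, so they lie in $[0,L]$.

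A *boundary condition* $\beta$ is the restriction of a height function to the ring, and its *fillings* are the height functions extending it. Let $\lambda(\beta)$ be the largest eigenvalue of the graph of fillings joined by single flips. Put $\lambda_{\max}=\max_\beta\lambda(\beta)\le L^2$.

For a distribution $\nu$ of height functions, define
$$K_v(\nu)=2\sum_\phi\sqrt{\nu(\phi)\,\nu(\phi+1_v)},\qquad K(\nu)=\sum_{v\in\Lambda^\circ}K_v(\nu).$$
Each $K_v$ is concave and at most 2. If $\nu$ is supported on fillings of $\beta$, then $K(\nu)\le\lambda(\beta)$, with equality for the squared Perron vector.

Suppose $\nu$ is the law of $\Psi(\omega)$, where $\omega$ has law $p$. Let $\omega\mapsto\omega'$ be an injection, defined on a set $\Omega$, with $\Psi(\omega')=\Psi(\omega)+1_v$. The Cauchy–Schwarz inequality gives
$$K_v(\nu)\ge2\sum_{\omega\in\Omega}\sqrt{p(\omega)p(\omega')}.\tag{4}$$

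Let $N(u)=\max(0,-u_1,-u_2)$. A height function is nondecreasing in both coordinates and rises by at most one along $(1,0)$, $(0,1)$ and $(1,1)$. Hence $\phi(v)\le\phi(w)+N(w-v)$ on $\Lambda$. The largest and smallest fillings of $\beta$ are therefore
$$\phi^+(v)=\min_w[\beta(w)+N(w-v)],\qquad \phi^-(v)=\max_w[\beta(w)-N(v-w)],$$
where $w$ runs over the ring.

The next lemma says that little resonance occurs where the boundary leaves little room.

**Lemma 3.** Let $\nu$ have mean $\bar\phi$, and let $|\beta-\bar\phi|\le\gamma$ on the ring. For $\rho\ge1$ and any integer $1\le j\le L$, there is a set $\mathcal B\subset\Lambda^\circ$ with $\sum_{v\in\mathcal B}K_v(\nu)=O(jL+\rho L^2/j)$ such that
$$\phi^-+\rho-\gamma\le\bar\phi\le\phi^+-\rho+\gamma\quad\text{on }\Lambda^\circ\setminus\mathcal B .$$

*Proof.* Put into $\mathcal B$ the $O(jL)$ sites at sup-norm distance less than $j$ from the ring. Also put in every *tight* site. This is a remaining site that starts or ends a straight directed segment of $j$ edges with $\sum_ex_e(\bar\phi)<\rho$.

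Let $v\notin\mathcal B$ and let $w$ be on the ring. Write $w-v=\sum_kn_ke_k$ with $\min_kn_k=0$. Then $N(w-v)=n_3$, and $n_k\ge j$ for some $k$. The slack $\bar\phi(w)-\bar\phi(v)+N(w-v)$ equals the sum of $x_e(\bar\phi)$ along the segment from $v$ to $v+je_k$, plus the nonnegative slack from $v+je_k$ to $w$. It is therefore at least $\rho$, which gives $\phi^+(v)-\bar\phi(v)\ge\rho-\gamma$. Segments ending at $v$ give the bound for $\phi^-$.

If $\phi$ and $\phi+1_v$ are both height functions, then $x_e(\phi)=1$ on the edges leaving $v$, and $x_e(\phi+1_v)=1$ on the edges entering $v$. By the arithmetic–geometric mean inequality, for each $k$,
$$K_v(\nu)\le x_{(v,v+e_k)}(\bar\phi)+x_{(v-e_k,v)}(\bar\phi).$$
For each of the six types of tight site, cover those sites greedily along lattice lines by their own segments. This uses $O(L^2/j)$ disjoint runs of $j$ sites, and each run contributes at most $2\rho+1$. ∎

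**Lemma 4 (approximate concavity).** Let $L=\eta^{-4}$ or $L=\eta^{-6}$. Under the hypotheses of Lemma 3,
$$\lambda(\beta)\ge K(\nu)-O(\eta L^2+\gamma L/\eta).$$

*Proof.* We first concentrate $\nu$ near its mean without losing much resonance. Let $Q=\lceil2\log_2L\rceil$ and $M=Q/\eta$. Draw $\theta$ uniformly from $\mathbb Z_{2M}$. Define $g:\mathbb Z\to\mathbb Z$ by $g(0)=0$ and
$$g(u+1)-g(u)=\begin{cases}1,&(u+\theta)\bmod2M<M,\\0,&\text{otherwise.}\end{cases}$$
Then $|g(u)-u/2|\le M/2$. For independent samples $\phi_1,\phi_2$ of $\nu$, set
$$\Psi=\phi_2+g(\phi_1-\phi_2).$$
On each edge, $x_e(\Psi)$ equals $x_e(\phi_1)$ or $x_e(\phi_2)$. Thus $\Psi$ is a height function, and it lies within $M/2$ of $(\phi_1+\phi_2)/2$.

Fix $v$ and let $t=(\phi_1(v)-\phi_2(v)+\theta)\bmod2M$. Raise $\phi_1(v)$ if $0\le t\le M-2$, and raise $\phi_2(v)$ if $M+1\le t\le2M-1$. Either move raises $\Psi$ by one at $v$ only. The new values of $t$ lie in the disjoint ranges $[1,M-1]$ and $[M,2M-2]$, so the combined map is injective. Each case has probability $(M-1)/2M$, independently of $\phi_1$ and $\phi_2$. By Eq. (4), the law of $\Psi$ has $K_v\ge(1-1/M)K_v(\nu)$.

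Iterate this operation $Q$ times to obtain a law $\nu'$ with $K_v(\nu')\ge(1-\eta)K_v(\nu)$. A sample $\Psi$ of $\nu'$ lies within $QM/2$ of the average of $2^Q\ge L^2$ independent samples of $\nu$. That average has variance at most one at each site, so
$$\Pr\big[\,|\Psi(v)-\bar\phi(v)|\ge QM/2+1/\eta\,\big]\le\eta^2.$$

Apply Lemma 3 with $j=\eta L$ and $\rho=\gamma+QM/2+1/\eta$. For $v\notin\mathcal B$ we then have $\phi^-(v)<\Psi(v)<\phi^+(v)$ with probability at least $1-\eta^2$.

Replace $\Psi$ by $\max(\phi^-,\min(\Psi,\phi^+))$, which is a filling of $\beta$. This map commutes with raising at $v$ whenever $\phi^-(v)\le\Psi(v)<\phi^+(v)$. By Eq. (4) and Cauchy–Schwarz, it lowers $K_v$ by at most $2\eta$ for $v\notin\mathcal B$. The total loss is $O(\eta L^2+\rho L/\eta)$. The claim follows because $Q^2=O(L^{1/4})=O(\eta^3L)$. ∎

### B. Linear program

From now on, set
$$L=\eta^{-6},\qquad C=L/\eta^2,\qquad\kappa=C^2L/\eta,\qquad\delta=\eta/\kappa=\eta^{24}.$$
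In the rest of this section we assume
$$P\le\delta n,\qquad a\le\delta b.\tag{5}$$

Take the disjoint blocks with corners in $(L+1)\mathbb Z^2$ that consist of interior sites of the patch. Only $O(n/L+L^2P)=O(\eta n)$ sites lie outside the sets $\Lambda^\circ$. For each block, define
$$F_\Lambda(x)=\max_\mu\Big\{\mathbb E_\mu\lambda(\beta)-C\sum_{e\in\text{ring}}\big|\mathbb E_\mu x_e(\beta)-x_e\big|\Big\},$$
where $\mu$ ranges over distributions of boundary conditions. This function is concave, piecewise linear, $C$-Lipschitz in each ring variable, and at most $\lambda_{\max}$.

The training step finds a minimizer $x^*$ over $\mathcal P$ of
$$\Phi(x)=bU(x)-a\sum_\Lambda F_\Lambda(x).\tag{6}$$
This is a linear program of size $2^{O(L)}n$.

For the analysis, let $\bar x$ be the mean of $x$ when the ground state is measured in the $Z$ basis. Any height function has $U\le P$, so $V_*+bU(\bar x)-an\le E_0\le V_*+bP$. By Eq. (5),
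$$\sum_fd_f(\bar x)\le2\delta n.\tag{7}$$

**Lemma 5.**

1. If $x\in\mathcal P$ and $\beta$ is the boundary condition of any rounding of $x$, then $\lambda(\beta)\ge F_\Lambda(x)-O(\eta L^2)$.
2. $F_\Lambda(x^\circ)\ge\lambda_{\max}-O(\eta L^2)$.
3. $V_*+\Phi(\bar x)\le E_0+O(\eta an)$.

*Proof.* (1) Let $\mu$ attain $F_\Lambda(x)$, with total mismatch $\gamma'$ on the ring. Let $\nu$ be the $\mu$-mixture of squared Perron vectors, so that $K(\nu)\ge\mathbb E_\mu\lambda$. Apply Lemma 4 with $\gamma=\gamma'+1$. The loss $O(\gamma'L/\eta)$ is at most the penalty $C\gamma'$.

(2) Let $\nu$ be a squared Perron vector attaining $\lambda_{\max}$, and put $\ell=\eta^{-4}$. Restrict a sample of $\nu$ to a block of side $\ell$ with a uniformly random corner in $[\ell+1,L-\ell-1]^2$. Choose its orientation uniformly among the three rotations that permute $e_1,e_2,e_3$. Reading the edge variables in the standard orientation gives a law $\nu'$ on the $\ell$-block.

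Averaging over positions and directions gives each edge variable mean $1/3+O(\ell/L)$. The mean height is thus within $O(\ell^2/L)$ of $(v_1+v_2)/3$. By Eq. (4) and concavity,
$$K(\nu')\ge(\ell-1)^2\big(\lambda_{\max}-O(\ell L)\big)/L^2 .$$
Since $\ell/L=\eta^2$, Lemma 4 gives $\lambda\ge\ell^2(\lambda_{\max}/L^2-O(\eta))$ on the $\ell$-block for every rounding of $x^\circ$.

Tile $\Lambda$ by $\ell$-blocks with shared rings and multiply their Perron vectors. This shows that every rounding of $x^\circ$ has $\lambda\ge\lambda_{\max}-O(\eta L^2)$ on $\Lambda$. The uniform mixture of these roundings has zero mismatch.

(3) Let $\Pi$ project onto configurations with no monochromatic triangle in $\Lambda$, and let $q_\Lambda=1-\langle\Pi\rangle$ in the ground state. Let $\mu$ be the law of the boundary condition conditioned on $\Pi$, chosen arbitrarily if $q_\Lambda=1$. The operator $\Pi\sum_{v\in\Lambda^\circ}X_v\Pi$ preserves $\beta$ and is bounded by $\lambda(\beta)$ in each sector. Therefore
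$$\sum_{v\in\Lambda^\circ}\langle X_v\rangle\le\mathbb E_\mu\lambda+3L^2\sqrt{q_\Lambda}\le F_\Lambda(\bar x)+4CLq_\Lambda+3L^2\sqrt{q_\Lambda}.$$
The last step uses that each ring edge has mismatch at most $q_\Lambda$.

Equation (7) gives $\sum_\Lambda q_\Lambda\le\delta n$, so the error terms sum to at most $(4CL\delta+3L\sqrt\delta)n=O(\eta n)$. Finally, $E_0=V_*+bU(\bar x)-a\sum_v\langle X_v\rangle$. ∎

### C. Monochromatic triangles

The point $\bar x$ need not lie in $\mathcal P$. Monochromatic triangles are rare, but a few of them could change the slope of the height function over a large region. We show that this brings no appreciable gain, by truncating the dual solution of the linear program.

**Lemma 6.** $\Phi(x^*)\le\Phi(\bar x)+O(\eta an)$.

*Proof.* For a function $y$ on triangles, put $(\nabla y)_e=\sum_{f\ni e}y_f$. Then
$$\sum_e(\nabla y)_ex_e=\sum_fy_f\,(1+d_f(x)).\tag{8}$$
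Optimality of $x^*$ provides multipliers $y$ and supergradients $\xi$ of the $F_\Lambda$ at $x^*$ such that
$$s_e:=b\,1_\partial(e)-a\xi_e-(\nabla y)_e\ge0,\qquad s_ex^*_e=0.\tag{9}$$
Here $|\xi_e|\le C$, and $\xi$ vanishes off the rings.

*Truncation.* For $\tau\in[b,b+\kappa a]$, let $y'$ be $y$ clipped to $[-\tau,\tau]$. Put $y''=y-y'$ and $z=\operatorname{sgn}y''$. Call a nonboundary edge *crossing* if $(\nabla z)_e\ne0$.

An edge with $|(\nabla y)_e|\le aC$ is crossing with probability at most $2C/\kappa$ for uniform $\tau$. We may therefore fix $\tau$ so that there are $O(Cn/\kappa)$ crossing edges of this kind. By Eq. (9), every other crossing edge has $(\nabla y)_e<-aC$, and hence $x_e^*=0$ and $(\nabla z)_e\le-1$.

Equation (8) gives $\sum_e(\nabla z)_e(x_e^\circ-x^*_e)=0$. Each crossing edge of the second kind contributes at most $-1/3$ to this sum. Each one of the first kind, and each boundary edge, contributes at most 2. The total number of crossing edges is thus
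$$N_\times=O(Cn/\kappa+P).$$

*Edge estimates.* Define
$$w_e=b\,1_\partial(e)-(\nabla y')_e,\qquad h_e=(\nabla y'')_e(x^\circ_e-x^*_e).$$
Equation (8) gives $\sum_eh_e=0$.

Clipping is odd, monotone and 1-Lipschitz. On a nonboundary edge, both $(\nabla y')_e$ and $(\nabla y'')_e$ therefore lie between 0 and $(\nabla y)_e$. On a boundary edge, $y_f\le b\le\tau$, with $y_f=b$ if $x_e^*>0$. Together with Eq. (9), these facts give
$$\begin{aligned}
w_e(\bar x_e-x_e^*)&\ge0,&h_e&\le0&&\text{off the rings},\\
w_e(\bar x_e-x_e^*)&\ge-aC,&h_e&\le aC&&\text{on the rings}.
\end{aligned}\tag{10}$$

By Eq. (8),
$$b\,U(\bar x)-b\,U(x^*)=\sum_ew_e(\bar x_e-x_e^*)+\sum_f(b+y'_f)\,d_f(\bar x).$$
The last sum is at least $-2\kappa a\delta n=-2\eta an$, by Eq. (7). Hence $\Phi(\bar x)-\Phi(x^*)\ge\sum_\Lambda\Gamma_\Lambda-2\eta an$, where
$$\Gamma_\Lambda=\sum_{e\in\text{ring}}w_e(\bar x_e-x_e^*)-a\big[F_\Lambda(\bar x)-F_\Lambda(x^*)\big].$$

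*Block estimates.* At most $N_\times$ blocks contain a crossing edge. For each of them, Eq. (10) and the Lipschitz bound give $\Gamma_\Lambda\ge-8aCL$ and $\sum_{\text{ring}}h_e\le4aCL$.

In any other block, $|z|$ is constant on the triangles bordering its edges. If $z=0$ there, then $h=0$ and $w=a\xi+s$ on the ring. Concavity then gives $\Gamma_\Lambda\ge0$.

If $|z|=1$ there, then $w=0$ and $\nabla y''=-a\xi-s$ on the ring. Lemma 5(2) and concavity give
$$\Gamma_\Lambda\ge a\big[F_\Lambda(x^*)-F_\Lambda(x^\circ)\big]-O(\eta aL^2)\ge\sum_{e\in\text{ring}}h_e-O(\eta aL^2).$$
Since $\sum_eh_e=0$ and $h_e\le0$ off the rings, the values $h_e$ on rings of this last type sum to at least $-4aCLN_\times$.

Altogether, $\sum_\Lambda\Gamma_\Lambda\ge-12aCLN_\times-O(\eta an)$. The parameters were chosen so that $CLN_\times=O(\eta n)$. ∎

## IV. Results and discussion

### A. Convex patches

**Theorem 2.** For every $\varepsilon\in(0,1)$ there is an $m=2^{O(1/\varepsilon^2)}$ with the following property. For every convex patch, every maximum cut of it, and all $a,b>0$, some $\mathrm{MPA}_m$ state has
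$$E_{\rm MPA}\le E_0+a(\varepsilon n+2).$$
Its angles can be computed deterministically in time $2^{\mathrm{poly}(1/\varepsilon)}$ times a polynomial in $n$ and the bit lengths of $a$ and $b$.

*Proof.* By Lemma 1 and Theorem 1, it suffices to compute a product over clusters of $\mathrm{poly}(1/\eta)$ sites with energy at most $E_0+O(\eta an)$. We then take $\eta$ to be a small multiple of $\varepsilon$ and use $\varepsilon/2$ in Theorem 1. There are three cases.

*Equation (5) holds.* Solve the linear program. The function $U$ is affine, so one of the at most $n+1$ distinct roundings of $x^*$ has $U\le U(x^*)$. Pin all spins outside the sets $\Lambda^\circ$ according to that rounding, and place the Perron vector in each block.

Every configuration in this superposition has the same value of $U$. By Lemma 5(1), the energy is at most $V_*+\Phi(x^*)+O(\eta an)$. Lemmas 6 and 5(3) bound this by $E_0+O(\eta an)$.

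*The field satisfies $a>\delta b$.* Here the method of Ref. [3] suffices. Partition $\mathbb Z^2$ into squares of side $1/(\delta\eta)$, shifted so that $O(\delta\eta n)$ edges join different squares. The product of the ground states of the squares has error $O(b\delta\eta n)=O(\eta an)$.

*The perimeter satisfies $P>\delta n$.* A convex polygon has inradius at most twice its area divided by its perimeter. Its minimum width is at most three times its inradius, and is attained perpendicular to a side. The patch therefore lies in $O(1/\delta)$ consecutive lattice lines.

Pin every $(1/\eta)$-th line of another lattice direction, with an offset for which at most $\eta n$ sites are pinned. By the measurement argument in Theorem 1, some assignment of these spins admits energy at most $E_0+\eta an$. The lowest energy for a given assignment is a sum of terms that each depend on at most two consecutive pinned lines. Each term is found by diagonalizing a slab of $O(1/(\delta\eta))$ sites. Dynamic programming along the patch then finds the best assignment.

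In all three cases, eigenvalues, eigenvectors and angles are needed only to $\mathrm{poly}(1/\varepsilon,\log n,|\log(b/a)|)$ bits. ∎

A maximum cut of a planar graph can itself be found in polynomial time [15].

Our circuit uses the initial $R_y$ layer to break the spin-flip symmetry. One may instead start from the symmetric state $|+\rangle^{\otimes n}$, at the price of a number of extra layers proportional to the diameter. Gates with angle $\pm\pi/2$ along a breadth-first spanning tree of the cut edges produce $(|\sigma\rangle+|{-\sigma}\rangle)/\sqrt2$, where $\sigma$ is the required initial configuration. All 2-qc gates commute with the global flip, and at least two spins are pinned. The same circuit then gives a symmetric state of the same energy.

### B. Recovered correlation energy

The figure of merit in Ref. [2] is the fraction $(E_{\rm mf}-E_{\rm MPA})/(E_{\rm mf}-E_0)$, where $E_{\rm mf}$ is the best energy of the $R_y$ layer alone. We bound it on the regular hexagons $|v_1|,|v_2|,|v_1-v_2|\le R$.

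The proof first reduces the mean-field state to independent free spins on a classical background. Such states are the Clar structures of benzenoid chemistry [16]. It then improves them by local rotations, in the spirit of Ref. [17].

**Theorem 3.** For every $\alpha>0$ there are $c>0$ and $n_0$ such that
$$E_{\rm mf}-E_0\ge c\,an$$
on all regular hexagons with $n\ge n_0$ and $0<a\le\alpha b$. The circuit of Theorem 2 therefore recovers at least the fraction $1-(\varepsilon+2/n)/c$ of the correlation energy.

*Proof.* Let $\psi$ be an optimal product state, with nonnegative amplitudes. We first treat weak fields. The notation $o(\cdot)$ refers to $a/b\to0$ and $n\to\infty$.

*A reference state.* The height functions $\max(0,v_1,v_2)$ and $R+\min(0,v_1,v_2)$ agree on the boundary and have $U=0$. Clip $\lfloor(v_1+v_2)/3\rfloor+\lfloor R/2\rfloor$ between them. For large $R$, this leaves it unchanged where $|v_1|,|v_2|\le R/10$. Inside that region, the sites with $v_1+v_2\equiv2\pmod3$ are nonadjacent and flippable. Putting them in $|+\rangle$ shows that
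$$E_0\le V_*-c_1an\tag{11}$$
for an absolute constant $c_1>0$.

*Reduction of the product state.* Since $E_{\rm mf}\le V_*$, a $Z$-basis sample of $\psi$ has $o(n)$ monochromatic triangles on average. Fix $\zeta>0$, and call $v$ *soft* if $\langle X_v\rangle\ge\zeta$. A soft spin takes each value with probability at least $\zeta^2/4$. A triangle with two soft sites is thus monochromatic with probability at least $\zeta^4/16$, so there are $o(n)$ such triangles.

Let $I$ be the set of soft interior sites with no soft neighbor. Then $\sum_v\langle X_v\rangle\le|I|+\zeta n+o(n)$. Sample all spins, and call $v\in I$ *free* if neither value of its spin creates a monochromatic triangle. On average only $o(n)$ sites of $I$ are not free, again because both values have probability at least $\zeta^2/4$.

Put the free spins in $|+\rangle$. By Eq. (2), this does not change the Ising energy. Some sample therefore gives a state $\chi$ with
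$$\langle H\rangle_\chi\le E_{\rm mf}+\zeta an+o(an).$$
This bound forces $\chi$ to have $o(n)$ monochromatic triangles. It now suffices to show that $E_0\le\langle H\rangle_\chi-c_2an$ for an absolute $c_2>0$, and to take $\zeta=c_2/4$.

*Local improvement.* If $\chi$ has at most $c_1n/2$ free spins, Eq. (11) gives the claim. Otherwise, take disjoint blocks whose side $L$ is now a large absolute constant. Then $\Omega(n/L^2)$ of them have no monochromatic triangle and at least $c_1L^2/6$ free spins off the ring.

In such a block, fix any free ring spins. Let $\nu$ be uniform on the fillings generated by the other free spins, so that $K(\nu)\ge c_1L^2/6$. Apply Lemma 3 with $\gamma=0$, $\rho=1$ and $j=\lceil\sqrt L\rceil$. The set $\mathcal B$ carries only $O(L^{3/2})$ of $K(\nu)$, so some site has $\phi^+-\phi^-\ge2$. Hence some filling lies outside the support of $\nu$.

The fillings of a boundary condition are connected by single flips [8]. Some configuration in the support is therefore flippable at a site $u\in\Lambda^\circ$ that is not free. Let $\Pi_u$ project onto $\sum_{w\sim u}Z_w=0$. Then $\langle\Pi_u\rangle_\chi\ge2^{-6}$.

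The rotation $\exp(\pm it\,\Pi_uY_u)$ commutes with $V$. With the appropriate sign, it raises $\langle X_u\rangle$ from 0 to $\langle\Pi_u\rangle_\chi\sin2t$. It changes $\langle X_w\rangle$ by $O(t^2)$ at the six neighbors, because the components with opposite spins at $u$ do not interfere. A small fixed $t$ thus gains $\Omega(a)$. Rotations in different blocks have disjoint supports, so the gains add.

*Intermediate fields.* We have proved the theorem for $a\le\alpha_0b$, with some constant $\alpha_0>0$. For $\alpha_0b\le a\le\alpha b$, each spin of $\psi$ minimizes its mean-field energy, so $\langle X_v\rangle\ge a/\sqrt{a^2+36b^2}$.

Replace the spins at both ends of an edge $uv$ by their orthogonal states, and call the result $\psi'$. Then $|\langle\psi'|H|\psi\rangle|=b\langle X_u\rangle\langle X_v\rangle$. A small two-qubit rotation toward $\pm\psi'$ therefore gains $\Omega(a)$, with a constant depending on $\alpha$. These gains add over an induced matching of $\Omega(n)$ edges. ∎

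### C. Fidelity

The high fidelities found on small lattices cannot persist at constant depth. This follows from the light-cone argument of Ref. [18].

**Proposition 1.** On the regular hexagon of radius $R$, every $\mathrm{MPA}_m$ state with $m<R/2$ has ground-state fidelity at most
$$\Big(1/\sqrt2+\sqrt{an/2b}\Big)^2 .$$

*Proof.* Since $U=0$ is attained, every maximum cut cuts all boundary edges. This fixes the product of the spins at two opposite corners. Any other cut costs at least $2b$ more, so the ground state violates this relation with probability at most $an/2b$. The ground state is unique and flip symmetric, so each of the two allowed outcomes has probability at most $1/2$.

Each half layer consists of commuting gates and enlarges the support of an operator by at most one step. The corners are at distance $2R>4m$, so their spins are independent in the circuit state. The two allowed outcomes thus have probabilities $pq$ and $(1-p)(1-q)$ for some $p,q\in[0,1]$.

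The overlap of two states is at most the Bhattacharyya coefficient of their outcome distributions. The claim follows from $\sqrt{pq}+\sqrt{(1-p)(1-q)}\le1$. ∎

## V. Conclusion

We have answered the constant-depth question for the Max-Cut-partitioned ansatz. On convex triangular patches, a fixed number of layers makes the energy error per site an arbitrarily small fraction of the transverse field, and the angles can be found in polynomial time. On large hexagons, the same circuits recover nearly all of the correlation energy down to arbitrarily weak fields. Constant depth does not give high fidelity in that limit.

The gain over earlier approximation schemes lies in the uniformity in $b/a$. The dependence on $\varepsilon$ is far from practical: as written, the running time contains a factor $2^{O(\varepsilon^{-50})}$. The training is classical, so the results imply neither a quantum advantage nor convergence of gradient descent. They also do not show that three layers suffice.

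It remains open whether training uniform in $b/a$ is possible on all planar graphs covered by Theorem 1, and whether polynomial depth achieves high fidelity.
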